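# Generic structures and rigid subalgebras of Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when forcing with the finite members of a strong Fraïssé class on $\kappa$ points is Cohen forcing. At $\aleph_n$ the criterion is a finite combinatorial condition on edits at no more than $n$ points. This answers a question of Kostana at every cardinal. We also show that every such forcing is a complete subforcing of Cohen forcing. We then introduce an invariant that separates subforcings of Cohen forcing. It shows, in ZFC, that for every $\kappa\ge\aleph_2$ the Cohen algebra $\mathbb C_\kappa$ has $2^\kappa$ pairwise non-isomorphic rigid complete subalgebras. In particular, the extension of $L$ by $\aleph_2$ Cohen reals has an inner model of $V=\mathrm{HOD}+2^{\aleph_0}=\aleph_2$.

## 1. Introduction

A *strong Fraïssé class* is a class $\mathcal K$ of finite relational structures with three properties:

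- it is closed under isomorphism and substructures, including the empty one;
- it has countably many isomorphism types;
- any two members that agree on the intersection of their domains have a common extension in $\mathcal K$.

We always assume that $\mathcal K$ is *nontrivial*: some finite set carries two different members of $\mathcal K$.

Let $P_X(\mathcal K)$ be the set of members of $\mathcal K$ with domain contained in $X$, ordered by reverse inclusion. Let $\mathbb B_X(\mathcal K)$ be its Boolean completion. The Cohen algebra $\mathbb C_\kappa$ is the completion of $\mathrm{Fn}(\kappa,2)$.

### Previous results

Kostana [Kos, Question 1] asked for conditions under which $P_\kappa(\mathcal K)$ is Cohen forcing. Ackerman, Freer, Golshani, Mirabi and Patel [AFGMP, §4] proved that it is Cohen for $\kappa\le\aleph_1$, and that it always adds a $\mathbb C_\kappa$-generic filter. They asked when a generic for one class yields a generic for another. They also conjectured that all these forcings on a given set are equivalent [AFGMP, Conjecture 8.1].

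Golshani [Go] refuted the conjecture: triangle-free graphs do not give Cohen forcing when $\kappa\ge\aleph_2$. For finite languages he also gave a sufficient condition for being Cohen, namely disjoint $(n+1)$-amalgamation whenever $\aleph_n\le\kappa$. Neither result covers partial orders or metric spaces.

Behind these questions is an older one. By Maharam's theorem, every atomless complete subalgebra of a probability measure algebra is a countable product of homogeneous measure algebras. Is there a similar structure theory for Cohen algebras?

Koppelberg proved that there is at $\aleph_1$: every atomless complete subalgebra of $\mathbb C_{\omega_1}$ is a countable product of Cohen algebras (see [KS, §0]). Koppelberg and Shelah [KS] constructed a non-Cohen complete subalgebra of $\mathbb C_\kappa$ for each $\kappa\ge\aleph_2$; see also [Za, BJZ]. Their example is weakly homogeneous. To my knowledge, neither the number of isomorphism types of complete subalgebras nor the existence of an atomless rigid one was known.

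### New results

Let $A,A'\in\mathcal K$ have the same domain, and let $s$ be a nonempty subset of it. Write $A\sim_s A'$ if $A-a=A'-a$ for every $a\in s$. Thus $A$ and $A'$ differ only on tuples that contain all of $s$.

Write $A\to_s A'$, and call this a *safe edit*, if for every $C\supseteq A$ in $\mathcal K$ there is $C'\supseteq A'$ in $\mathcal K$ with $C'\sim_s C$. In triangle-free graphs, deleting an edge is safe and adding one is not.

**Definition.** $\mathcal K$ is *$n$-reversible* if for every $A\in\mathcal K$ and every $n$-element $s\subseteq\operatorname{dom}A$ there is $B\supseteq A$ in $\mathcal K$ such that
$$B'\in\mathcal K\text{ and }B'\sim_s B\quad\Longrightarrow\quad B'{\restriction}\operatorname{dom}A\ \to_s\ A .$$

In a finite language this says just that *the reverse of a safe edit at $n$ points is safe* (Lemma 4.1).

**Theorem A.** For every strong Fraïssé class $\mathcal K$ and infinite cardinal $\kappa$,
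$$\mathbb B_\kappa(\mathcal K)\cong\mathbb C_\kappa\iff \mathcal K\text{ is $n$-reversible for every finite $n\ge1$ with }\aleph_n\le\kappa .$$

For example, partial orders and rational metric spaces give Cohen forcing at every cardinal, while integer metric spaces do so only up to $\aleph_1$. Every $\aleph_d$ with $2\le d<\omega$ occurs as the first cardinal of failure (Corollary 4.2).

**Theorem B.** For every strong Fraïssé class $\mathcal K$ and infinite $\kappa$, each of $\mathbb B_\kappa(\mathcal K)$ and $\mathbb C_\kappa$ embeds completely into the other. Hence a generic for any one class on $\kappa$ yields a generic for every other.

So the conjecture of [AFGMP] is true up to mutual embeddability. Up to isomorphism it fails as badly as a finite language allows.

**Theorem C.** There are $2^{\aleph_0}$ strong Fraïssé classes in a language with two binary relations such that, for every $\kappa\ge\aleph_2$, their algebras $\mathbb B_\kappa(\mathcal K)$ are pairwise non-isomorphic, even below nonzero elements.

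A Boolean algebra is *rigid* if its only automorphism is the identity.

**Theorem D.** For every $\kappa\ge\aleph_2$, the algebra $\mathbb C_\kappa$ has $2^\kappa$ pairwise non-isomorphic rigid complete subalgebras. Each of them contains a complete copy of $\mathbb C_\kappa$.

The bound $\aleph_2$ is optimal by Koppelberg's result. The number $2^\kappa$ is optimal because a complete subalgebra is determined by the projections to it of the $\kappa$ Cohen conditions.

**Corollary E.** If $G$ is $\mathbb C_{\omega_2}$-generic over $L$, then some model of ZFC between $L$ and $L[G]$ satisfies $V=\mathrm{HOD}+2^{\aleph_0}=\aleph_2$.

In $L[G]$ itself, $\mathrm{HOD}=L$.

## 2. Preliminaries

We identify conditions with their images in the Boolean completion. Two conditions of $P_X(\mathcal K)$ are compatible exactly when they agree on their common domain. In particular, if $p\le q$ in the completion and $\operatorname{dom}q\subseteq\operatorname{dom}p$, then $q\subseteq p$. Every condition extends to any larger finite domain. We write $p{\restriction}Y$ for the substructure on $Y\cap\operatorname{dom}p$.

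The algebra $\mathbb B_\kappa(\mathcal K)$ has *uniform density* $\kappa$, meaning density $\kappa$ below every nonzero element. Indeed, take a condition $p$ and fewer than $\kappa$ conditions below it. Choose two different structures $A,A'$ on a finite set disjoint from all their domains. Each of the given conditions is compatible with $A'$, so none lies below the nonzero element $p\wedge A$.

Let $\mathbb A$ be a subalgebra of $\mathbb A'$. A *reduction* of $b\in\mathbb A'$ is a nonzero $x\in\mathbb A$ such that every nonzero $x'\le x$ in $\mathbb A$ meets $b$. The subalgebra is *regular* if every nonzero $b$ has a reduction. It suffices to check this on a dense set of $b$. We use two published theorems.

**Fact 2.1** (Koppelberg; see [KS, Theorem 0.3]). Let $\mathbb A$ be the union of a continuous well-ordered chain of subalgebras $\mathbb A_\gamma$. Suppose that $\mathbb A_0$ is countable, that $\mathbb A_\gamma$ is regular in $\mathbb A_{\gamma+1}$, and that $\mathbb A_{\gamma+1}$ is countably generated over $\mathbb A_\gamma$. If $\mathbb A$ has infinite uniform density $\kappa$, then its completion is $\mathbb C_\kappa$.

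**Fact 2.2** (Bandlow, Koppelberg; see [BJZ, Theorem 3.2]). A dense subalgebra $\mathbb A$ of $\mathbb C_\kappa$ has a club of countable subalgebras, any finitely many of which generate a regular subalgebra of $\mathbb A$.

A *projection* is an order-preserving map $\pi:P'\to P$ that preserves the top element and has the following property: whenever $p\le\pi(p')$, some $p''\le p'$ has $\pi(p'')\le p$. A projection gives a complete embedding of the completion of $P$ into that of $P'$.

## 3. Proof of Theorem A

Fix $\mathcal K$ and a set $X$ of size $\kappa$. A *complex* is a family $\Delta$ of finite subsets of $X$ that is closed under subsets. Let $\mathbb A_\Delta$ be the subalgebra of $\mathbb B_X(\mathcal K)$ generated, under finite operations, by the conditions with domain in $\Delta$. For a condition $E$ put
$$E_\Delta=\bigwedge\{E{\restriction}v: v\in\Delta,\ v\subseteq\operatorname{dom}E\}\in\mathbb A_\Delta .$$

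**Lemma 3.1.** If $x\in\mathbb A_\Delta$, then every condition $E\le x$ with large enough domain satisfies $E_\Delta\le x$.

*Proof.* The element $x$ is a Boolean combination of conditions $p_1,\dots,p_k$ with domains $v_i\in\Delta$. Suppose $\operatorname{dom}E$ contains every $v_i$. Then $E{\restriction}v_i$ either equals $p_i$ or is incompatible with it. So $E_\Delta$ lies below $x$ or below its complement. Since $E\le E_\Delta\wedge x$, it lies below $x$. ∎

### Sufficiency

**Lemma 3.2.** Let $\Delta$ be a complex, let $Z\subseteq X$ be infinite, and let $s\subseteq Z$ be finite and nonempty. Suppose that a finite $v\subseteq Z$ belongs to $\Delta$ exactly when $s\not\subseteq v$. Put $\Delta'=\Delta\cup[Z]^{<\omega}$. If $\mathcal K$ is $|s|$-reversible, then $\mathbb A_\Delta$ is regular in $\mathbb A_{\Delta'}$.

*Proof.* By Lemma 3.1, the elements $E_{\Delta'}$ with $s\subseteq\operatorname{dom}E$ are dense in $\mathbb A_{\Delta'}$. Fix such an $E$ and put $A=E{\restriction}Z$. Then $E_{\Delta'}=E_\Delta\wedge A$.

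Let $B\supseteq A$ witness reversibility for $(A,s)$. Place its new points in $Z\setminus\operatorname{dom}E$, and let $F$ be a common extension of $B$ and $E$. We show that $F_\Delta$ is a reduction of $E_{\Delta'}$.

Let $0\ne x\le F_\Delta$ in $\mathbb A_\Delta$. Choose a condition $C$ with $\operatorname{dom}C\supseteq\operatorname{dom}F$ and $C_\Delta\le x$. For each $a\in s$ the set $\operatorname{dom}B\setminus\{a\}$ lies in $\Delta$, so $C$ agrees with $B$ on it. Thus $C{\restriction}\operatorname{dom}B\sim_sB$, and hence $C{\restriction}\operatorname{dom}A\to_sA$.

Therefore there is $D\supseteq A$ with $D\sim_sC$. No member of $\Delta$ contains $s$, so $D_\Delta=C_\Delta$. Hence $D\le x\wedge A$. Since $x\le F_\Delta\le E_\Delta$, the element $x$ meets $E_{\Delta'}$. ∎

A *shelling* of a set $Y$ is a well-ordered sequence of pairs $(s_\gamma,Z_\gamma)$, with $s_\gamma\subseteq Z_\gamma\subseteq Y$, $s_\gamma$ finite and $Z_\gamma$ countable, such that:

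1. every finite subset of $Y$ is contained in some $Z_\gamma$;
2. a finite $v\subseteq Z_\gamma$ is contained in an earlier $Z_\beta$ exactly when $s_\gamma\not\subseteq v$.

By (2), $s_\gamma$ is nonempty for $\gamma>0$. The next lemma uses the recursion behind Kuratowski's characterization of the $\aleph_n$ [Ku]. Compare the use of Davies trees in [Mi].

**Lemma 3.3.** Every set $Y$ has a shelling. If $|Y|\le\aleph_n$, it has one with all $|s_\gamma|\le n$.

*Proof.* For the first statement, list the finite subsets $s_\gamma$ of $Y$ in order of nondecreasing size and put $Z_\gamma=s_\gamma$.

We prove the second by induction. For $n=0$ use the single pair $(\emptyset,Y)$. If $|Y|\le\aleph_{n+1}$, well-order $Y$ so that each $Y_y=\{z:z<y\}$ has size at most $\aleph_n$. Begin with $(\emptyset,\emptyset)$. Then, for each $y$ in order, list the pairs $(s\cup\{y\},Z\cup\{y\})$, where $(s,Z)$ runs through a shelling of $Y_y$ given by the induction hypothesis.

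A nonempty finite $v$ is first covered in the part of the list that belongs to $\max v$. This gives (1). For (2), let $v\subseteq Z\cup\{y\}$. If $y\notin v$, then $v$ was covered earlier. If $y\in v$, then $v$ was covered earlier exactly when $v\setminus\{y\}$ was covered earlier in the shelling of $Y_y$. That happens exactly when $s\not\subseteq v$. ∎

Assume that $\mathcal K$ is $n$-reversible whenever $n\ge1$ and $\aleph_n\le\kappa$. Write $X=Y\sqcup Z^*$ with $Z^*$ countably infinite. Take a shelling of $Y$, with $|s_\gamma|\le n$ if $\kappa=\aleph_n$ for a finite $n$. Adding $Z^*$ to every $Z_\gamma$ gives a shelling of $X$ with all $Z_\gamma$ infinite.

Put $\Delta_\gamma=\bigcup_{\beta<\gamma}[Z_\beta]^{<\omega}$. The algebras $\mathbb A_{\Delta_\gamma}$ form a continuous chain that starts with $\{0,1\}$ and has dense union. Each step is countably generated. The first step is trivially regular, and the others are regular by Lemma 3.2. Fact 2.1 gives $\mathbb B_X(\mathcal K)\cong\mathbb C_\kappa$.

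### Necessity

This direction generalizes Golshani's argument for triangle-free graphs. Assume that $\mathbb B_X(\mathcal K)\cong\mathbb C_\kappa$ and $\aleph_n\le\kappa$, where $n\ge1$. Apply Fact 2.2 to the subalgebra $\mathbb A$ generated by $P_X(\mathcal K)$, obtaining a club $\mathcal C$.

Fix a countably infinite $Z^*\subseteq X$. By closing off, each finite $v\subseteq X$ has a countable $Y(v)\supseteq v\cup Z^*$ such that the subalgebra generated by $P_{Y(v)}(\mathcal K)$ belongs to $\mathcal C$.

Take disjoint $X_1,\dots,X_n\subseteq X$ with $|X_i|=\aleph_i$. For $i=n,\dots,1$ in turn, choose $a_i\in X_i$ outside all the sets
$$Y(\{x_1,\dots,x_{i-1},a_{i+1},\dots,a_n\})\qquad(x_j\in X_j).$$
At most $\aleph_{i-1}$ points are excluded, so this is possible.

Put $s=\{a_1,\dots,a_n\}$, $Y_i=Y(s\setminus\{a_i\})$ and $\Delta=\bigcup_i[Y_i]^{<\omega}$. Since $a_i\notin Y_i$, no member of $\Delta$ contains $s$. By the choice of $\mathcal C$, the algebra $\mathbb A_\Delta$ is regular in $\mathbb A$.

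Consider any $A\in\mathcal K$ with $n$ marked points. Rename its points so that the marked set is $s$ and the other points lie in $Z^*$. Let $x\in\mathbb A_\Delta$ be a reduction of $A$. By Lemma 3.1 there is a condition $B\supseteq A$ with $B_\Delta\le x$. We show that $B$ witnesses reversibility.

Let $B'\sim_sB$, and let $C\in\mathcal K$ extend $B'{\restriction}\operatorname{dom}A$. Place the new points of $C$ in $Z^*\setminus\operatorname{dom}B$, and let $F$ be a common extension of $B'$ and $C$. Then
$$F_\Delta\le B'_\Delta=B_\Delta\le x .$$
So there is a condition $D\le F_\Delta\wedge A$ with $\operatorname{dom}D\supseteq\operatorname{dom}C$. Each set $\operatorname{dom}C\setminus\{a_i\}$ is contained in $Y_i$, so $D$ agrees with $C$ on it. Thus $C'=D{\restriction}\operatorname{dom}C$ extends $A$ and satisfies $C'\sim_sC$. This proves Theorem A. ∎

## 4. Applying the criterion

**Lemma 4.1.** If $\mathcal K$ is $n$-reversible, then $\to_s$ is symmetric whenever $|s|=n$. The converse holds if the language is finite.

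*Proof.* Suppose $A\to_sA'$, and let $B\supseteq A$ witness reversibility. There is $B'\supseteq A'$ with $B'\sim_sB$. Hence $A'\to_sA$.

For the converse, fix $A$ and $s$. There are finitely many $A'$ on $\operatorname{dom}A$ with $A\not\to_sA'$. For each, choose $C_{A'}\supseteq A$ witnessing this. Amalgamate these structures over $A$ to obtain $B$.

Let $B'\sim_sB$ and put $A'=B'{\restriction}\operatorname{dom}A$. Then $A\to_sA'$, since otherwise $B'{\restriction}\operatorname{dom}C_{A'}$ would contradict the choice of $C_{A'}$. By symmetry, $A'\to_sA$. ∎

**Corollary 4.2.**

1. If all relations have arity at most $d$ and $P_{\aleph_d}(\mathcal K)$ is Cohen, then $P_\kappa(\mathcal K)$ is Cohen for every infinite $\kappa$.
2. Linear orders, partial orders and metric spaces with rational distances give Cohen forcing for every infinite $\kappa$.
3. Metric spaces with integer distances give Cohen forcing exactly when $\kappa\le\aleph_1$.
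4. For $m>d\ge2$, the $d$-uniform hypergraphs with no clique on $m$ vertices give Cohen forcing exactly when $\kappa<\aleph_d$.

*Proof.* (1) If $|s|>d$, then $\sim_s$ is equality. So $n$-reversibility is automatic for $n>d$.

For the remaining parts, note that every class is $1$-reversible. Indeed, if $A'\sim_{\{a\}}A$ and $C\supseteq A'$, we can amalgamate $C-a$ with $A$.

(2) Let $s=\{a,b\}$. It suffices to find $B\supseteq A$ such that $B'\sim_sB$ implies $B'=B$. By strong amalgamation we may assume $\operatorname{dom}A=s$. If $a<b$, add a point between them. If $a,b$ are incomparable, add a point below $a$ only and a point below $b$ only. For rational metric spaces, embed $a,b$ in a line and add points $e,c$ in the order $e,a,c,b$. The triangle inequalities then determine the distance between $a$ and $b$.

(3) Changing the distance in a two-point space from $1$ to $2$ is safe. The reverse edit is not, because a third point may lie at distances $1$ and $3$. Apply Lemma 4.1.

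(4) Deleting the edge of a $d$-point hypergraph is safe. Adding it is not, as it may complete a clique. So the class is not $d$-reversible.

Now let $|s|<d$, $A\sim_sA'$ and $C\supseteq A$. Let $C'$ have the edges of $A'$ together with the edges of $C$ that do not contain $s$. An $m$-clique of $C'$ not containing $s$ would be a clique of $C$. In an $m$-clique containing $s$, every vertex lies in an edge containing $s$, so the clique would lie in $A'$. Hence $C'$ is in the class. Thus every edit at fewer than $d$ points is safe. ∎

Milovich [Mi] used the hypergraphs in (4) to obtain a related hierarchy for projective Boolean algebras.

## 5. Proof of Theorem B

The embedding of $\mathbb C_\kappa$ is essentially [AFGMP, Proposition 4.4]. Choose $k$ so that a $k$-element set carries two members of $\mathcal K$. Partition $\kappa$ into $k$-element sets $v_\xi$ $(\xi<\kappa)$, and fix $A_\xi\in\mathcal K$ on each. The conditions whose domain is a union of sets $v_\xi$ are dense. Recording, for each $v_\xi\subseteq\operatorname{dom}p$, whether $p{\restriction}v_\xi=A_\xi$ gives a projection to $\mathrm{Fn}(\kappa,2)$.

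For the other direction we use one Cohen real to build a structure on the branches of a forest, and then choose $\kappa$ generic branches. This is a category version of the sampling constructions of Petrov–Vershik [PV] and Ackerman–Freer–Patel [AFP]. The embedding in [KS] has a similar shape.

A *cover* of $A\in\mathcal K$ is a pair $(A',\pi)$ such that:

- $A'\in\mathcal K$;
- $\pi$ is a partial map from $\operatorname{dom}A'$ onto $\operatorname{dom}A$;
- every section of $\pi$ is an embedding of $A$ into $A'$.

Partial sections extend to sections, so covers compose. Any extension of $A$ is a cover, with $\pi$ the identity on $A$. Amalgamating two copies of $A$ over $A-a$ gives a cover that doubles the point $a$. By composing these, we get covers whose fibres are all as large as we wish.

Let $\mathbb T$ consist of the finite sequences $(A_0,\pi_0,A_1,\dots,\pi_{n-1},A_n)$ in which $A_0$ is empty, $\operatorname{dom}A_i\subseteq\{i\}\times\omega$, and $(A_{i+1},\pi_i)$ covers $A_i$. Order $\mathbb T$ by end extension. It is countable and atomless.

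A generic sequence gives a forest $F=\bigcup_i\operatorname{dom}A_i$, in which $y\le x$ means that a composition of the maps $\pi_i$ (possibly empty) sends $y$ to $x$. By genericity, $F$ is a countable atomless poset. Let $\mathbb F$ be the poset of finite partial maps $\kappa\to F$, ordered by extending the domain and strengthening the values. This is a finite-support product of $\kappa$ countable atomless posets. Hence $\mathbb T*\dot{\mathbb F}$ has completion $\mathbb C_\kappa$.

Consider the pairs $(\tau,f)$ in which $f$ is a finite injection into the last structure $A_n$ of $\tau$. These are dense: decide $f$, append a cover with large fibres, and lift the values of $f$ to distinct points of the last level.

Let $\rho(\tau,f)\in P_\kappa(\mathcal K)$ be the pullback of $A_n$ along $f$. Since partial sections of covers are embeddings, $\rho$ preserves order. Suppose that $p\supseteq\rho(\tau,f)$. Amalgamate $A_n$ with a copy of $p$ over the range of $f$, and append the result to $\tau$ as a cover. This gives $(\tau',f')\le(\tau,f)$ with $\rho(\tau',f')=p$. So $\rho$ is a projection. ∎

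## 6. An invariant of quotient algebras

A *circuit* in a Boolean algebra is a finite set with meet $0$, every proper subset of which has nonzero meet.

**Definition.** Let $S\subseteq\omega$ be infinite. A Boolean algebra is *$S$-tame* if it has sets $D_1\subseteq D_2\subseteq\cdots$ of nonzero elements such that:

- $\bigcup_jD_j$ is dense;
- for each $j$, only finitely many $m\in S$ are sizes of circuits contained in $D_j$.

This is an isomorphism invariant. As in [KS, Za], we compare forcings through their quotients by subforcings of size $\aleph_1$. Tameness will tell us which finite structures a forcing forbids.

### 6.1 Codes and classes

A *coloured graph* on $u$ is a map $g:[u]^2\to\{0,1,2\}$. We read $0$ as a non-edge, $1$ as a red edge and $2$ as a blue edge. For $m\ge4$, let $W_m$ be the coloured graph on $m+1$ vertices in which the red edges form one cycle through all the vertices and all other pairs are blue. These play the role of Henson's tournaments [He].

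A *code* is a tuple $r=(\varepsilon,z_1,\dots,z_\ell)$ with $\varepsilon<3$, $\ell\ge1$ and $z_i\in\omega^\omega$. Its *truncations* are
$$r|n=(\varepsilon,z_1{\restriction}n,\dots,z_\ell{\restriction}n)\qquad(n\ge1).$$
Fix an injection $\mu$ from the countable set of all truncations into $M=\{4^{3^i}:i<\omega\}$. Put
$$S(r)=\{\mu(r|n):n\ge1\}.$$

Let $\mathcal K[r]$ be the class of finite coloured graphs that contain no copy of $W_m$ for any $m\in S(r)$. Every pair in $W_m$ is an edge, so we can amalgamate without adding edges. Thus $\mathcal K[r]$ is a nontrivial strong Fraïssé class.

Since $\mu$ is injective, whether a given finite graph belongs to $\mathcal K[r]$ depends only on a sufficiently long truncation of $r$.

### 6.2 Two kinds of forcing

Fix $\kappa\ge\aleph_2$. Each forcing adds reals $c_\xi$ $(\xi<\kappa)$, and a coloured graph $g_t$ for each member $t$ of a set of *blocks*.

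- **Type I.** The parameter is a code $r^*$. The only block is the empty sequence.
- **Type II.** The parameter is a map $e:[\kappa]^2\to3$. The blocks are the nonempty sequences $t=(x_1,y_1,\dots,x_k,y_k)$ of distinct elements of $\kappa$ with $x_i<y_i$ for all $i$.

Let $\bar t$ be the set of entries of $t$. Let $T(u)$ be the set of blocks $t$ with $\bar t\subseteq u$. It is finite when $u$ is finite.

A *configuration* $(c,g)$ on $u\subseteq\kappa$ consists of a real $c_\xi\in\omega^\omega$ for each $\xi\in u$, and a coloured graph $g_t$ on $u\setminus\bar t$ for each $t\in T(u)$. The *support* of the entry $g_t(x,y)$ is $\bar t\cup\{x,y\}$.

A configuration assigns a code $r_t$ to each $t\in T(u)$. In type I, $r_\emptyset=r^*$. In type II,
$$r_t=(\varepsilon_t,c_{x_1},c_{y_1},\dots,c_{x_k},c_{y_k}),\qquad \varepsilon_{(x,y)}=e(x,y),\qquad \varepsilon_{t^\frown(x,y)}=g_t(x,y).$$
So in type II each colour is recorded in the code of a further block. This kind of self-coding goes back to McAloon [Mc].

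The configuration is *legal* if no $g_t$ contains a copy of $W_m$ with $m\in S(r_t)$.

A condition of the forcing $Q$ is a triple $q=(u,\sigma,g)$. Here $u=\operatorname{dom}q$ is a finite subset of $\kappa$, and $\sigma$ assigns a *stem* $\sigma_\xi\in\omega^{<\omega}$ to each $\xi\in u$. We require $(c,g)$ to be a legal configuration on $u$ whenever the reals $c_\xi$ extend the stems. This requirement is absolute. Conditions are ordered by extension of all the data.

Restrictions of conditions are conditions. A legal configuration on a finite set becomes a condition when its reals are cut off at a large enough length.

Suppose that $q,q'$ have comparable stems and the same entries on their common domain. Their *free amalgam* is the union of their data, with all remaining entries on the union of the domains set to $0$.

**Lemma 6.1.** The free amalgam is a condition.

*Proof.* Let $w$ be the vertex set of a copy of some $W_m$ in $g_t$. Any two points of $\bar t\cup w$ lie in the support of a single nonzero entry. So they lie together in $\operatorname{dom}q$ or together in $\operatorname{dom}q'$. Hence $\bar t\cup w$ is contained in one of the two domains. That condition ensures $m\notin S(r_t)$. ∎

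We record the standard consequences. By the $\Delta$-system lemma, $Q$ is ccc. For $Y\subseteq\kappa$, the set $Q_Y$ of conditions with domain in $Y$ is a complete suborder of $Q$. A generic filter $H\subseteq Q_Y$ gives a legal configuration on $Y$, and $H$ consists exactly of the conditions that this configuration extends.

Let $\overline Q$ be the completion of $Q$. Let $\overline Q/H$ be its quotient by the filter generated by $H$, and write $[b]$ for the class of $b$. Put
$$Q/H=\{q\in Q:q{\restriction}Y\in H\}.$$
The classes $[q]$ with $q\in Q/H$ are nonzero and dense in $\overline Q/H$. Finitely many of them have nonzero meet exactly when the conditions have a common extension in $Q/H$.

**Proposition 6.2.** Let $Q$ be of either type, let $Y\subsetneq\kappa$ be uncountable, and let $H\subseteq Q_Y$ be generic. In $V[H]$, for every code $r$,
$$\overline Q/H\text{ is $S(r)$-tame}\iff r\notin\{r_t:t\in T(Y)\}.$$

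### 6.3 Codes that do not occur are tame

Work in $V[H]$, and assume $r\ne r_t$ for all $t\in T(Y)$. Say that reals $(c_\xi)_{\xi\in\operatorname{dom}q}$ *fit* $q\in Q/H$ if they extend its stems and are the generic reals for $\xi\in Y$.

Let $D_j$ consist of the classes $[q]$, for $q\in Q/H$, such that:

- $|\operatorname{dom}q|\le j$;
- $r_t|j\ne r|j$ for every $t\in T(\operatorname{dom}q)$ and all reals that fit $q$.

These sets increase with $j$. To see that their union is dense, take $q\in Q/H$. Extend each stem at a point outside $Y$ so that it is not an initial segment of any real in $r$. For large $j$ this handles the blocks outside $T(Y)$. The finitely many remaining blocks have their generic codes, which differ from $r$ by assumption.

Let $[q_1],\dots,[q_k]$ be a circuit in $D_j$ with $k\ge3$, where each $q_i$ satisfies the two requirements above. The $q_i$ are pairwise compatible. Put $u=\bigcup_i\operatorname{dom}q_i$. Choose $N\in\omega$ that does not occur in any truncation with $\mu$-value less than $|u|$. Define a configuration on $u$ as follows.

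- On $u\cap Y$ it is the generic configuration.
- For $\xi\in u\setminus Y$, the real $c_\xi$ is the longest of the stems at $\xi$, followed by $N,N,\dots$.
- An entry whose support is not contained in $Y$ is copied from any $q_i$ that specifies it. If none does, it is $0$.

This configuration extends every $q_i$. If it were legal, cutting off its reals would give a common extension of the $q_i$ in $Q/H$. So some $g_t$ contains a copy of $W_m$, on a vertex set $w$, where $m=\mu(r_t|n)$ for some $n$. Since $w\subseteq u$,
$$m<|u|\le jk. \tag{1}$$

The generic configuration is legal, so $\bar t\cup w\not\subseteq Y$. Some edge of the copy therefore has support not contained in $Y$, and it comes from some $q_{i_0}$. Thus $t\in T(\operatorname{dom}q_{i_0})$, which gives
$$|\bar t|\le j,\qquad r_t|j\ne r|j. \tag{2}$$

Now select the following conditions from among the $q_i$:

- $q_{i_0}$;
- for each edge of the copy whose support is not contained in $Y$, one condition that specifies it;
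- for each $\xi\in\bar t\setminus Y$, one condition with the longest stem at $\xi$.

These stems have length at least $n$, because $N$ does not occur in $r_t|n$. So the selected conditions, together with a suitable member of $H$, specify both the copy of $W_m$ and the truncation $r_t|n$. No condition can specify both. Hence the selected classes have meet $0$. By minimality of the circuit, every $q_i$ was selected, and so
$$k\le\binom{m+1}2+j+1\le m^2+j+1. \tag{3}$$

Suppose now that $k\in S(r)$ and $k>2j+2$. Both $k$ and $m$ lie in $M$. If $m>k$, then $m\ge k^3>jk$, contrary to (1). If $m<k$, then $k\ge m^3\ge4m^2$, and (3) gives $k\le k/4+j+1$, which is false. Hence $k=m$.

As $\mu$ is injective, it follows that $r|n=r_t|n$. By (2), $n<j$. So $k$ belongs to the finite set $\{\mu(r|n):1\le n<j\}$. Thus $\overline Q/H$ is $S(r)$-tame.

### 6.4 Codes that occur are not tame

Fix $t\in T(Y)$ and $y\in\kappa\setminus Y$. Suppose that some $p\in Q_Y$ forces $(\dot D_j)_j$ to witness $S(\dot r_t)$-tameness. We may assume $\bar t\subseteq\operatorname{dom}p$.

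Let $x\in Y\setminus\bar t$, and let $q\le p$ have $x$ and $y$ in its domain. Let $b(q,x)\in\overline Q$ be the Boolean value of the statement that the generic $g_t(x,y)$ has the value given by $q$. Call $q$ *$(j,x)$-good* if
$$q{\restriction}Y\Vdash\ \exists d\in\dot D_j\ \ [q]\le d\le[b(q,x)].$$

Every such $q$ has a $(j,x)$-good extension for some $j$. To see this, take a generic $H\ni q{\restriction}Y$. Choose $d\in D_j$ below $[q]$, and then $q'\le q$ in $Q/H$ with $[q']\le d$. Amalgamate $q'$ with a member of $H$ that extends $q'{\restriction}Y$ and forces the existence of such a $d$.

**The red family.** For uncountably many $x\in Y\setminus\operatorname{dom}p$, add $x$ and $y$ to $p$ with empty stems. Make $g_t(x,y)$ red and all other new entries $0$. This is a condition, since no $W_m$ has a vertex of degree one. Extend it to a condition $q_x$ that is $(j,x)$-good for some $j$.

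Pass to an uncountable subfamily on which:

- the domains form a $\Delta$-system with root $R_1$, and $x\notin R_1$;
- the restriction $\rho_1=q_x{\restriction}R_1$ and the number $j$ are constant;
- the colours $g_t(x,z)$, for $z\in R_1\setminus\bar t$, do not depend on $x$.

Then $y\in R_1$ and $\rho_1\le p$.

**The blue family.** For uncountably many $x\in Y\setminus R_1$, add $x$ to $\rho_1$. Make $g_t(x,y)$ blue and all other new entries $0$. Extend to good conditions and thin out in the same way. We obtain a root $R_2\supseteq R_1$ and a common restriction $\rho_2\le\rho_1$. Since the sets $\dot D_j$ increase, one $j$ serves for both families.

**Building a circuit.** Choose $p'\le\rho_2{\restriction}Y$ in $Q_Y$ and a number $m$ such that $p'$ forces:
$$m\in S(\dot r_t),\text{ and }\dot D_j\text{ contains no circuit of size }m .$$
Let $\rho$ be the free amalgam of $p'$ and $\rho_2$, and let $R$ be its domain.

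Choose $x_1,x_m$ from the red family and $x_2,\dots,x_{m-1}$ from the blue family. Let $q_1,\dots,q_m$ be the associated conditions. The *petal* of $q_i$ is its domain minus the root of its family. Make the choice so that the petals are pairwise disjoint and disjoint from $R$.

Let $q^*$ be the iterated free amalgam of $\rho,q_1,\dots,q_m$. In $q^*$, every entry whose support meets two petals is $0$. Form $q^\dagger$ from $q^*$ by changing each $g_t(x_i,x_k)$ to red if $|i-k|=1$ and to blue otherwise. Then $\{y,x_1,\dots,x_m\}$ is a copy of $W_m$ in $g_t$.

**Claim.** This is the only copy of any $W_{m'}$, $m'\ge4$, in the graph $g_t$ of $q^\dagger$ that contains two of the $x_i$.

*Proof.* Let $w$ be the vertex set of such a copy. The only edges between different petals join the $x_i$. Hence $w\subseteq R\cup\{x_1,\dots,x_m\}$.

Suppose that $w$ contains points $x_i$ from both families. A point of $R$ adjacent to a member of the red family lies in $R_1$. The only point of $R_1$ adjacent to a member of the blue family is $y$. So $w\subseteq\{y,x_1,\dots,x_m\}$. The red edges on this set form a single cycle, so $w$ is the whole set.

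Suppose instead that the $x_i$ in $w$ all come from one family. They then have the same colours to $R\setminus\bar t$. The red edges among the $x_i$ contain no cycle. So the red cycle on $w$ has an edge from some $z\in R$ to one of the $x_i$.

This $z$ is joined in red to every $x_i$ in $w$. Hence there are exactly two of them, say $x$ and $x'$. The other red neighbour of $x$ in $w$ is either $x'$, or a point of $R$ that is then also joined in red to $x'$. So the red cycle has length at most $4$. This contradicts $|w|\ge5$. ∎

The recolouring changes no graph other than $g_t$. It changes codes only in type II, and only for the blocks $t^\frown(x_i,x_k)$, whose graphs have no edges. By the Claim, deleting any one of $y,x_1,\dots,x_m$ from $q^\dagger$ therefore leaves a condition.

In particular $p^\dagger=q^\dagger{\restriction}Y$ is a condition. It extends $p'$ and every $q_i{\restriction}Y$. Let $H\ni p^\dagger$ be generic. By goodness there are $d_i\in D_j$ with
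$$[q_i]\le d_i\le[b(q_i,x_i)]\qquad(1\le i\le m).$$

The condition $q^\dagger-x_i$ lies in $Q/H$ and extends every $q_k$ with $k\ne i$. So any $m-1$ of the $d_i$ have nonzero meet.

On the other hand, $p^\dagger\wedge\bigwedge_ib(q_i,x_i)=0$, because this element forces a copy of $W_m$ in $g_t$ with $m\in S(r_t)$. So $\bigwedge_id_i=0$.

The $d_i$ are therefore distinct and form a circuit of size $m$ in $D_j$. This contradicts the choice of $p'$, and Proposition 6.2 is proved. ∎

## 7. Proofs of Theorems C and D

For a generic filter $G$ on a forcing of either type, let $\operatorname{Codes}(G)$ be the set of all codes $r_t$ of the generic configuration.

**Lemma 7.1.** Let $Q,Q'$ be forcings of the same type on $\kappa\ge\aleph_2$. Let $h:\overline Q{\restriction}b\to\overline{Q'}{\restriction}b'$ be an isomorphism, where $b,b'\ne0$. Let $G\ni b$ be generic, and let $G'$ be the generic filter that corresponds to it under $h$. Then $\operatorname{Codes}(G)=\operatorname{Codes}(G')$.

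*Proof.* Let $\overline Q_Y$ be the complete subalgebra generated by $Q_Y$. By the ccc, each element of $\overline Q$ lies in $\overline Q_Y$ for some countable $Y$, and likewise for $Q'$.

Close off under $h$ and $h^{-1}$ in $\omega$ steps. This shows that each finite subset of $\kappa$ lies in a ground-model set $Y$ of size $\aleph_1$ such that
$$b\in\overline Q_Y,\qquad b'\in\overline{Q'}_Y,\qquad h[\overline Q_Y{\restriction}b]=\overline{Q'}_Y{\restriction}b' .$$
Since $\kappa\ge\aleph_2$, we have $Y\ne\kappa$.

Put $H=G\cap Q_Y$ and $H'=G'\cap Q'_Y$. Then $V[H]=V[H']$, and in this model $h$ induces an isomorphism $\overline Q/H\cong\overline{Q'}/H'$. By Proposition 6.2, the filters $H$ and $H'$ give the same set $\{r_t:t\in T(Y)\}$. Every block lies in $T(Y)$ for some such $Y$. ∎

**Proof of Theorem C.** Use the classes $\mathcal K[r]$, where $r$ ranges over the $2^{\aleph_0}$ codes. Let $\Sigma$ be the poset of finite assignments of stems to points of $\kappa$. Its completion is $\mathbb C_\kappa$. The type I forcing with parameter $r$ is dense in $\Sigma\times P_\kappa(\mathcal K[r])$.

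Suppose that $\mathbb B_\kappa(\mathcal K[r])$ and $\mathbb B_\kappa(\mathcal K[r'])$ are isomorphic below some nonzero elements. Taking products with $\Sigma$ gives such an isomorphism between the corresponding type I algebras. Lemma 7.1 gives $\{r\}=\{r'\}$. ∎

**Proof of Theorem D.** Write $Q^e$ for the type II forcing with parameter $e$. There are $2^\kappa$ parameters.

*Rigidity and non-isomorphism.* We first show that the set $\operatorname{Codes}(G)$ determines both $e$ and $G$.

The generic reals $c_\xi$ are distinct. The codes with exactly two reals are the tuples $(e(x,y),c_x,c_y)$ with $x<y$. They determine the set $\{c_\xi:\xi<\kappa\}$ together with its well-ordering of type $\kappa$. Hence they determine the sequence $(c_\xi)_{\xi<\kappa}$.

For each block $t$, the code $r_t$ is now the unique member of $\operatorname{Codes}(G)$ with the appropriate list of reals. So every $\varepsilon_t$ is determined. These values give $e$ and all the graphs $g_t$. Thus the generic configuration, and with it $G$, is determined.

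Let $h:\overline{Q^e}\to\overline{Q^{e'}}$ be an isomorphism. By Lemma 7.1, $e=e'$ and $h[G]=G$ for every generic $G$. If $h$ were not the identity, there would be $d\ne0$ with $d\wedge h(d)=0$. A generic filter containing $d$ would then give a contradiction. So the algebras $\overline{Q^e}$ are rigid and pairwise non-isomorphic.

*Embeddings.* The map $(u,\sigma,g)\mapsto\sigma$ is a projection from $Q^e$ to $\Sigma$. So $\mathbb C_\kappa$ embeds completely into $\overline{Q^e}$.

For the converse, force first with $\Sigma$. Write $c_t$ for the list of generic reals indexed by the block $t$. In the extension, form the finite-support product
$$\Pi=\prod_{t\in T(\kappa),\ \varepsilon<3}P_{\kappa\setminus\bar t}\bigl(\mathcal K[(\varepsilon,c_t)]\bigr).$$
By Theorem B, applied in that extension, each of the $\kappa$ factors embeds completely into $\mathbb C_\kappa$. Hence so does $\Pi$. Therefore the completion of $\Sigma*\dot\Pi$ embeds completely into $\mathbb C_\kappa$.

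By deciding the second coordinate and adding isolated vertices, we find a dense subset of $\Sigma*\dot\Pi$ consisting of the tuples
$$\bigl(u,\ \sigma,\ (g_{t,\varepsilon})_{t\in T(u),\,\varepsilon<3}\bigr).$$
Here $u=\operatorname{dom}\sigma$, and $g_{t,\varepsilon}$ is a graph on $u\setminus\bar t$ that belongs to $\mathcal K[(\varepsilon,c_t)]$ for all reals extending the stems.

Given such a tuple, define $\varepsilon_t$ and $g_t$ by recursion on the length of $t$:
$$\varepsilon_{(x,y)}=e(x,y),\qquad g_t=g_{t,\varepsilon_t},\qquad \varepsilon_{t^\frown(x,y)}=g_t(x,y).$$
The result $(u,\sigma,g)$ is a condition of $Q^e$. This map preserves order and the top element.

Suppose that $(u',\sigma',g')\in Q^e$ extends the image. Let $\varepsilon'_t$ be its values of $\varepsilon_t$; they agree with the old values for $t\in T(u)$. For $t\in T(u')$ put $g'_{t,\varepsilon'_t}=g'_t$. For the other $\varepsilon$, let $g'_{t,\varepsilon}$ be $g_{t,\varepsilon}$ with isolated vertices added, or the graph with no edges if $t\notin T(u)$.

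The resulting tuple extends the given one and maps to $(u',\sigma',g')$. So the map is a projection, and $\overline{Q^e}$ embeds completely into $\mathbb C_\kappa$. ∎

**Proof of Corollary E.** In $L$, let $\mathbb B$ be a rigid complete subalgebra of $\mathbb C_{\omega_2}$ given by Theorem D. Put $H=G\cap\mathbb B$. The model $L[H]$ has the same cardinals as $L$. It lies inside $L[G]$ and contains $\aleph_2$ Cohen reals, so it satisfies $2^{\aleph_0}=\aleph_2$.

We use a theorem of Vopěnka and Hájek (see [Gr, §3.5]): if two generic filters on a complete Boolean algebra give the same extension, then a ground-model automorphism sends one to the other. Since $\mathbb B$ is rigid, $H$ is the only $L$-generic filter $H'\subseteq\mathbb B$ with $L[H']=L[H]$. So $H$ is ordinal definable in $L[H]$, and $L[H]$ satisfies $V=\mathrm{HOD}$. ∎
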